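\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Correction Terms Detect Odd Periods of\\ Alternating Knots up to Mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
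Jabuka and Naik obstruct the periodicity of a knot by counting multiplicities among the Heegaard Floer correction terms of its cyclic branched covers. Their test puts no condition on the values at spin$^c$-structures fixed by the symmetry. For all knots and all periods, we determine the fixed spin$^c$-structures and prove a congruence relating the correction terms of the knot, adjusted by the Euler characteristic of the reduced Floer homology, to those of its quotient.

For odd periods of prime alternating knots, the strengthened obstruction is complete. Such a knot, other than a torus knot, passes it if and only if the knot or one of its mutants has the given period. No invariant of the two-fold branched cover can do better.
\end{abstract}

\section{Introduction}
\subsection{Background}
A knot $K\subset S^3$ has \emph{period} $q>1$ if it is invariant under a rotation of order $q$ whose axis $B$ misses $K$. Its image $\ov K$ in the orbit space, which is again $S^3$, is the \emph{quotient knot}. Let $Y$ and $\ov Y$ be the $n$-fold cyclic covers of $S^3$ branched along $K$ and $\ov K$. We assume throughout that $Y$ is a rational homology sphere, as it is whenever $n$ is a prime power. The rotation lifts to a diffeomorphism $F:Y\to Y$ of order $q$, with quotient map $\Pi:Y\to\ov Y$.

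Put $H=H_1(Y;\Z)$ and $\ov H=H_1(\ov Y;\Z)$, and let $\Pi^!:\ov H\to H$ be the transfer. The deck group of $Y\to S^3$ fixes exactly one spin$^c$-structure (Section \ref{covers}). We take it as the origin to identify $Spin^c(Y)$ with $H$, and do the same for $\ov Y$.

For distinct primes $q$ and $\ell$, Naik \cite{N} showed that $\Fix(F_*)$ and $\ov H$ have isomorphic $\ell$-primary parts. Jabuka and Naik combined this with the invariance $d(Y,F_*s)=d(Y,s)$ of the correction terms of \cite{OS1}. Their main results \cite[Theorems 1.6, 1.8, 1.11]{JN}, for $q$ prime and $|H|$ odd, say that the correction terms outside $\Fix(F_*)$ come in groups of $q$, and they bound the size of $\Fix(F_*)$. This test is effective but incomplete, even for alternating knots. For instance, it does not rule out period $3$ for $10_{98}$, $10_{99}$ or $11a_{43}$.

Later work sharpened Naik's condition by means of the linking form \cite{BGKM}, and produced obstructions from Khovanov homology \cite{BP}. Jabuka and Naik conjectured that an odd prime period of an alternating knot divides its crossing number. For prime knots this was proved, using flypes, by Boyle \cite{Bo} and by Costa and Quach Hongler \cite{CH}. We shall use the following form of their result, together with a theorem of Greene.

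\begin{thm}[Theorem 3.1 in \cite{CH}]\label{visible}
A prime alternating knot with period $q\ge3$ has a reduced alternating diagram that is invariant under a rotation of order $q$ of the projection sphere.
\end{thm}

\begin{thm}[Theorems 1.1 and 1.2 in \cite{G}]\label{greene}
Two alternating knots are mutants if and only if their two-fold branched covers have isomorphic correction terms, if and only if the Tait graphs of their reduced alternating diagrams are $2$-isomorphic.
\end{thm}

So the correction terms determine the mutation class of an alternating knot. This leaves open which property of the correction terms corresponds to periodicity, and whether that property is shared by all periodic knots. We answer both questions for odd periods.

\subsection{Results and Examples}
The first step is to replace the bounds on $\Fix(F_*)$ by an equality. Let $r=\gcd(n,\lk(K,B))$.

\begin{thm}\label{fixed}
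Let $K$ have period $q\ge2$. The transfer $\Pi^!$ is injective, its image is $(1+F_*+\dots+F_*^{q-1})H$, and
$$\Fix(F_*)/\Pi^!\ov H\cong\Z_q^{\,r-1}.$$
Thus $F$ fixes exactly $q^{r-1}|\ov H|$ spin$^c$-structures. If $q$ is prime, the residues modulo $q$ of the multiplicities of the correction terms of $Y$ add up to at most $q^{r-1}|\ov H|$.
\end{thm}

This is a topological analogue of Chevalley's ambiguous class number formula, and such formulas are known in arithmetic topology \cite{U}. The new obstruction concerns the \emph{values} on the fixed set. Define
$$\delta(Y,s)=d(Y,s)-2\chi(HF_{red}(Y,s)).$$
If $Y$ is an $L$-space, for example if $n=2$ and $K$ is quasi-alternating \cite{OS2}, then $\delta=d$.

\begin{thm}\label{congruence}
Let $K$ have period $q\ge2$. Then for every $x\in\ov H$,
$$\delta(Y,\Pi^!x)-\delta(Y,0)\equiv q\,\big(\delta(\ov Y,x)-\delta(\ov Y,0)\big)\pmod{2q}.$$
\end{thm}

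Neither theorem needs $q$ to be prime, or any condition on $|H|$. Theorem \ref{congruence} is in the spirit of Murasugi's congruence \cite{Mu} and its twisted version \cite{HLN}. Its form was suggested by the Lefschetz formula of Lin, Ruberman and Saveliev \cite{LRS} for spin structures on branched covers of integral homology spheres.

The quotient knot can be eliminated from these statements. For a function $u$ on $H$, write
$$\Delta_{a,b}u(s)=u(s+a+b)-u(s+a)-u(s+b)+u(s).$$
Modulo $2$, the correction terms refine the linking form $\ell k$ of $Y$. We fix the sign of $\ell k$ so that $\Delta_{a,b}d\equiv\Delta_{a,b}\delta\equiv-2\,\ell k(a,b)\pmod 2$.

\begin{defn}
Let $\psi$ be an automorphism of $H$ with $\psi^m=1$, and put $N=1+\psi+\dots+\psi^{m-1}$. The pair $(\psi,m)$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] $d(Y,\psi s)=d(Y,s)$ for all $s\in H$,
\item[(A2)] the index of $NH$ in $\Fix(\psi)$ is at most $m$, and
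\item[(A3)] $\Delta_{a,Ny}\delta(0)\equiv-2m\,\ell k(a,y)\pmod{2m}$ for all $a\in NH$ and $y\in H$.
\end{itemize}
\end{defn}

\begin{cor}\label{necessary}
If $K$ has period $q$ and $n=2$, then $(F_*^{q/m},m)$ is admissible for every divisor $m>1$ of $q$.
\end{cor}

\begin{exa}\label{pretzel}
For the pretzel knot $P(5,5,5,1,1)$ and $n=2$ we have $H\cong\Z_5\oplus\Z_5\oplus\Z_{13}$. The correction terms are preserved by an automorphism of order $3$ with fixed set $\Z_{13}$. Their multiplicities are therefore those expected of a $3$-periodic knot whose quotient has determinant $13$. However, for a suitable generator $a$ of $\Z_{13}$, the function $\Delta_{a,a}d$ takes on $\Z_{13}$ the two values $-\frac{16}{13}$ and $\frac{10}{13}$, up to an overall sign. These are not congruent modulo $6$, so (A3) fails. Details are in Section \ref{revisit}.
\end{exa}

\subsection{Applications to alternating knots}
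From here to the end of the introduction, $n=2$. Our main result is a converse to Corollary \ref{necessary}.

\begin{thm}\label{main}
Let $K$ be a prime alternating knot that is not a torus knot, and let $q>1$ be odd. The following are equivalent.
\begin{itemize}
\item[(a)] $K$ or one of its mutants has period $q$.
\item[(b)] $H$ has an automorphism $\varphi$ of order $q$ such that $(\varphi^{q/m},m)$ is admissible for every divisor $m>1$ of $q$.
\end{itemize}
\end{thm}

Mutants share their two-fold branched cover, so no condition on $Y$ can separate $K$ from its mutants. The excluded torus knots $T(2,k)$ have as odd periods the divisors of $k$. The proof shows that (b) forces $q$ to divide the crossing number. In particular, the strengthened test does rule out period $3$ for $10_{98}$, $10_{99}$ and $11a_{43}$.

For alternating diagrams the congruence improves to an identity. By Theorem \ref{visible}, the next result applies to every prime alternating knot with a period $q\ge3$.

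\begin{thm}\label{exact}
Let $K$ have an alternating diagram that is invariant under a rotation of order $q\ge2$ of the projection sphere, with both poles in complementary regions, and let $\ov K$ be the quotient. There are an injective homomorphism $\iota:\ov H\to H$ and a number $\varepsilon\in\{-1,0,1\}$ such that
$$d(Y,\iota x)=q\,d(\ov Y,x)+\varepsilon\,\frac{q-1}4\qquad\text{for all }x\in\ov H.$$
\end{thm}

\subsection{Concluding Remarks}
Theorem \ref{main} fails for even $q$, because of conjugation symmetry. The pair $(-1,2)$ is admissible for every knot. Moreover, if $\varphi$ satisfies (b) for $q=3$, then $-\varphi$ satisfies it for $q=6$. Thus the $3$-periodic knot $9_{35}$ satisfies (b) for $q=6$, although by Theorem \ref{visible} no prime alternating knot with nine crossings has period $6$. We do not have a complete criterion for even periods.

The theorem also fails for composite knots. Period $5$ of $10_{123}$ acts on $\Z_{11}\oplus\Z_{11}$ without nonzero fixed points, so $10_{123}\#10_{123}$ satisfies (b) for $q=5$. But its Alexander polynomial is $(1+t+t^2)^8$ modulo $5$, which violates Murasugi's congruence.

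We have not been able to decide the following.

\begin{question}
Is the congruence of Theorem \ref{congruence} an equality whenever $Y$ is an $L$-space?
\end{question}

\medskip
{\bf Organization.} Section \ref{general} treats arbitrary knots and proves Theorems \ref{fixed} and \ref{congruence} and Corollary \ref{necessary}. Section \ref{alternating}, which is independent of it, proves Theorems \ref{exact} and \ref{main} and returns to Example \ref{pretzel}.

\section{Knot periodicity}\label{general}
\subsection{Background on the covers}\label{covers}
The manifold $Y$ is the $\Z_n\times\Z_q$ cover of $S^3$ branched along $\ov K$ and the quotient axis. The first factor is generated by the deck transformation $t$ of $Y\to S^3$, and the second is $G=\langle F\rangle$. The group $G$ fixes the preimage $L$ of $B$ pointwise and acts freely elsewhere. The link $L$ has $r$ components $L_1,\dots,L_r$, which we orient as lifts of $B$. It bounds the preimage of a disk, so
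\begin{equation}\label{null}
[L_1]+\dots+[L_r]=0\quad\text{in }H.
\end{equation}
The cover $\Pi$ is branched along the image $\ov L$ of $L$. It is classified by a homomorphism $H_1(\ov Y-\ov L)\to\Z_q$ that sends each meridian to $1$.

For $m\mid q$, let $G_m\subset G$ be the subgroup of order $m$, and let $\Pi_m:Y\to Y_m=Y/G_m$ be the quotient map. Then $Y_m$ is a rational homology sphere, and it is the $n$-fold branched cover of the intermediate quotient knot. The results of this section therefore apply to $Y\to Y_m$ and to $Y_m\to\ov Y$ as well.

The map $t_*-1$ is onto on the Alexander module, hence invertible on $H$. So $t$ fixes a unique spin$^c$-structure. By uniqueness, this structure is self-conjugate and fixed by $F$.

Following Turaev \cite{T}, we regard spin$^c$-structures as homology classes of nowhere vanishing vector fields. On a tubular neighborhood of an oriented link, fix a rotationally symmetric \emph{standard} field that is tangent to the link and points outward along the boundary. Every spin$^c$-structure on $Y_m$ has a representative that is standard near the branch locus, and this representative lifts to $Y$. Two such representatives differ by a sum of meridians, and the transfer of a meridian is a meridian. We thus obtain a well-defined pullback $\Pi_m^*$, with $\Pi_m^*(s+x)=\Pi_m^*s+\Pi_m^!x$. It commutes with $t$, so under our identifications it equals $\Pi_m^!$.

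\subsection{Proof of Theorem \ref{fixed}}
We compute the Borel cohomology group $H^2_G(Y;\Z)$ in two ways. Since $H^1(Y)=0$ and $H^3(G)=0$, the Serre spectral sequence gives
$$0\to H^2(G)\to H^2_G(Y)\to H^2(Y)^G\to0.$$
In the Leray spectral sequence of the map from the Borel construction to $\ov Y$, the first higher direct image vanishes, and the second is the constant sheaf $H^2(G)=\Z_q$ on $\ov L$. Since $H^3(\ov Y)$ is torsion-free, this gives
$$0\to H^2(\ov Y)\to H^2_G(Y)\to\Z_q^{\,r}\to0,$$
where the last map is restriction to one point of each $L_i$. The composite $H^2(G)\to\Z_q^{\,r}$ is the diagonal embedding. Hence $\Pi^*:H^2(\ov Y)\to H^2(Y)^G$ is injective, with cokernel $\Z_q^{\,r}/\Z_q$. Poincar\'e duality turns $\Pi^*$ into $\Pi^!$.

The map $\Pi_*:H\to\ov H$ is onto because $G$ has a fixed point, and $\Pi^!\Pi_*=1+F_*+\dots+F_*^{q-1}$. This identifies the image of $\Pi^!$. If $q$ is prime, all orbits outside $\Fix(F_*)$ have $q$ elements, which gives the last claim. \hfill$\Box$

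\medskip
The equivariant Thom class of $L_i$ restricts to zero on the other components. At a point of $L_i$ it restricts to a generator of $H^2(G)$ that does not depend on $i$. So the proof, applied to $G_m$, also shows that
\begin{equation}\label{axis}
\textstyle\sum k_i[L_i]\in\Pi_m^!H_1(Y_m)\quad\Longleftrightarrow\quad k_1\equiv\dots\equiv k_r\pmod m.
\end{equation}

\subsection{Proof of Theorem \ref{congruence}}
We use the standard properties of Turaev's torsion \cite{T}, and write it as a formal sum of spin$^c$-structures or Euler structures. Other conventions would change the formulas below by reversing the orientations of $J_1$, $J_2$ or $L$, or by translating by multiples of their classes. This would happen in the same way for all the manifolds involved, and would not affect the argument.

\subsubsection{Reduction to a divisibility statement}
Rustamov \cite[Theorem 3.4]{R} proved that $\delta(Y,s)-2\tau(Y,s)$ is independent of $s$, where $\tau(Y,\cdot)$ is the torsion function.

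Let $J_1,J_2\subset Y$ be disjoint oriented knots with exterior $X$. An Euler structure on $X$ is a class of nowhere vanishing vector fields that point into $X$ along the boundary torus of $J_1$ and out of $X$ along that of $J_2$. Extending over the two solid tori maps Euler structures to spin$^c$-structures on $Y$. Since $b_1(X)=2$, the torsion $\tau_X$ is a finite integral combination of Euler structures. Let $c(s)\in\Z$ be the sum of its coefficients over the Euler structures that extend to $s$. Then
\begin{equation}\label{second}
\Delta_{[J_1],[J_2]}\delta(s)=\pm2c(s)-2\lk(J_1,J_2),
\end{equation}
where $\lk$ is the rational linking number, signed so as to reduce to $\ell k$.

To see this, choose a handle decomposition of $Y$, with one $0$-handle and one $3$-handle, in which $J_1$ is the core of a $1$-handle and $J_2$ is the cocore of a $2$-handle. Then $\tau_X$ is the minor of the Fox matrix complementary to these two handles. At a nontrivial character of $H$, this minor equals $\pm(J_1-1)(J_2-1)$ times the torsion of $Y$ \cite[Chapter II]{T}. At the trivial character it is a cofactor of a presentation matrix of $H$. By Cramer's rule it then equals $|H|\lk(J_1,J_2)$, up to a universal sign. Fourier inversion gives \eqref{second}, and reduction modulo $2$ identifies the sign of its last term.

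Now fix $x,y\in\ov H$, and represent them by disjoint knots $\ov J_1,\ov J_2\subset\ov Y-\ov L$. After adding meridians of $\ov L$, we may assume that both knots map to $1\in\Z_q$, and that the linking numbers of $\ov J_1$ with the components of $\ov L$ are nonzero and of one sign. The preimages $J_1,J_2\subset Y$ are then knots. They represent $\Pi^!x$ and $\Pi^!y$, and $\lk(J_1,J_2)=q\lk(\ov J_1,\ov J_2)$.

\begin{prop}\label{divisible}
For these knots, $c(s)\equiv0\pmod q$ whenever $s\in\Pi^!\ov H$.
\end{prop}

Granting this, apply \eqref{second} in $Y$ and in $\ov Y$. It shows that the function
$$u(z)=\delta(Y,\Pi^!z)-q\,\delta(\ov Y,z)$$
satisfies $\Delta_{x,y}u\equiv0\pmod{2q}$ for all $x,y$. Hence $u-u(0)$ is a homomorphism $\ov H\to\Q/2q\Z$. It is invariant under $t$, so it vanishes on $(t_*-1)\ov H=\ov H$. This is Theorem \ref{congruence}.

\subsubsection{Proof of Proposition \ref{divisible}}
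We induct on $q$, the case $q=1$ being trivial. Let $W$ be the exterior of $J_1\cup J_2\cup L$ in $Y$, on which $G$ acts freely. Put $W_m=W/G_m$ and $X_m=X/G_m$.

\medskip\noindent\emph{Step 1: the torsion as a signed count.}
View $W_q$ as a cobordism from the boundary tori of $\ov J_1\cup\ov L$ to that of $\ov J_2$. Choose on it a Morse--Smale function with critical points of indices $1$ and $2$ only, and orient the descending manifolds. There are equally many critical points of each index. Lift these data to $W$, and choose a $G$-equivariant bijection between the critical points of the two indices. Everything descends to each $W_m$.

A \emph{matching} $\mu$ is a set of flow lines that pairs the critical points of index $1$ with those of index $2$. Its sign $\sgn(\mu)$ is the sign of the resulting permutation times the signs of its flow lines. Modifying the gradient near these flow lines, and extending by the standard field near $L$, gives an Euler structure $e(\mu)$ on $X$. The signed sum of the matchings is the expansion of the determinant that computes the torsion of the cobordism \cite{FJR}. The gluing formula for the solid tori around $L$ \cite[Chapter VII]{T} then gives
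\begin{equation}\label{matchings}
\sum_\mu\sgn(\mu)\,e(\mu)=\pm\,\tau_X\prod_{i=1}^r(1-L_i),
\end{equation}
where $L_i$ acts through its class in $H_1(X)$. The same formula holds for each $X_m$.

Linking with $J_1$ is a homomorphism $H_1(X)\to\Q$ that is nonzero and of one sign on the $L_i$. So we may invert the factors $1-L_i$ as geometric series. The coefficient of $e$ in $\pm\tau_X$ is then the signed count of the finite set
$$S_e=\Big\{(\mu,\mathbf k)\ :\ \mathbf k\in\Z_{\ge0}^r,\ \ e(\mu)+\textstyle\sum k_i[L_i]=e\Big\}.$$
For $g\in G$, put
$$\theta_e(g)=\sum_{(\mu,\mathbf k)\in S_e,\ g\mu=\mu}\sgn(\mu/\langle g\rangle).$$

\noindent\emph{Step 2: $\theta_e$ is a virtual character.}
Fix $s\in\Pi^!\ov H$, and suppose that $e$ extends to $s$. The Euler structures extending to $s$ form a torsor over the group $\Z^2$ generated by the meridians of $J_1$ and $J_2$. The group $G$ fixes $s$ and these meridians, so it acts on the torsor by translations of finite order, that is, trivially. Hence $G$ acts on $S_e$ by $g(\mu,\mathbf k)=(g\mu,\mathbf k)$, and this action preserves signs.

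Let $\mu$ have stabilizer $G_m$. For $j\mid m$, let $\sigma(j)$ be the sign of $\mu/G_{m/j}$, which is a $j$-fold cover of $\mu/G_m$. A permutation of $A\times\Z_j$ of the form $(a,i)\mapsto(\pi(a),i+w_a)$ has sign $\sgn(\pi)^j(-1)^{(j-1)\sum w_a}$. Also, each flow line of $\mu/G_m$ has $j$ lifts, all of the same sign. Thus $\sigma(j)=\sigma(1)^j(-1)^{(j-1)w}$ for an integer $w$ independent of $j$, and so $\sigma(j)$ depends only on the parity of $j$. It follows that
$$g\longmapsto\sgn(\mu)\sgn(\mu/\langle g\rangle)=\sigma(m)\,\sigma([G_m:\langle g\rangle])$$
is a homomorphism $G_m\to\{\pm1\}$. The orbit of $(\mu,\mathbf k)$ contributes to $\theta_e$ the character induced from this homomorphism, multiplied by $\sgn(\mu)$. So $\theta_e$ is a virtual character of $G$, and
\begin{equation}\label{burnside}
\sum_{g\in G}\theta_e(g)\equiv0\pmod q.
\end{equation}

\noindent\emph{Step 3: the values of $\theta_e$.}
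Let $g$ generate $G_m$. The matchings fixed by $g$ are the lifts of the matchings in $W_m$, and their Euler structures are the pullbacks, defined as in Section \ref{covers}. The transfer of the image of $L_i$ in $X_m$ is $m[L_i]$. So \eqref{matchings} for $X_m$ gives
$$\sum_e\theta_e(g)\,e=\pm\,\Pi_m^*(\tau_{X_m})\prod_i\frac{1-L_i^m}{1-L_i}=\pm\,\Pi_m^*(\tau_{X_m})\prod_i\big(1+L_i+\dots+L_i^{m-1}\big).$$
This is a finite sum. Project it to $Spin^c(Y)$ and take the coefficient of $s$. By \eqref{axis}, only the $m$ monomials $(L_1\cdots L_r)^k$ contribute, and by \eqref{null} they act trivially. Write $s=\Pi_m^!s_m$, and let $c_m$ be the analogue of $c$ for $Y_m$. Since $\Pi_m^!$ is injective, we obtain
$$\sum_{e\mapsto s}\theta_e(g)=\pm\,m\,c_m(s_m).$$
The class $s_m$ is a transfer from $\ov Y$. So for $m>1$, induction shows that $c_m(s_m)$ is divisible by $q/m$, and the right side is divisible by $q$. For $g=1$ the right side is $\pm c(s)$. Summing \eqref{burnside} over all $e\mapsto s$ now gives $c(s)\equiv0\pmod q$. \hfill$\Box$

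\subsection{Proof of Corollary \ref{necessary}}
The knot $K$ has period $m$, with lift $F^{q/m}$, so we may assume $m=q$. Condition (A1) is the diffeomorphism invariance of $d$. Condition (A2) follows from Theorem \ref{fixed}, since $r\le2$. For (A3), write $a=\Pi^!\ov a$ and $Ny=\Pi^!\Pi_*y$. By Theorem \ref{congruence},
$$\Delta_{a,Ny}\delta(Y,0)\equiv q\,\Delta_{\ov a,\Pi_*y}\delta(\ov Y,0)\equiv-2q\,\ell k(\ov a,\Pi_*y)=-2q\,\ell k(a,y)\pmod{2q}.\eqno\Box$$

\section{Calculations for alternating knots}\label{alternating}
In this section $n=2$ and $K$ is alternating. Then $|H|$ is odd and $\delta=d$.

\subsection{Background on Tait graphs}
Let $\Gamma$ be a Tait graph of an alternating diagram of $K$, with oriented edge set $E$. The Euclidean lattice $\Z^E$ contains the mutually orthogonal lattices $\cF$ of integral flows and $\cC$ of integral cuts. We write $x_\cF$ and $x_\cC$ for the orthogonal projections of $x$ to their spans, and $|x|^2=x\cdot x$. Cycles and bonds (minimal cuts) are regarded as vectors with coordinates $0,\pm1$. An \emph{orientation} is a vector with all coordinates $\pm1$.

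We use the description of $d$ due to Ozsv\'ath and Szab\'o \cite{OS2}, in the form given by Greene \cite{G}. It holds for the appropriate choice of checkerboard color, and nugatory crossings do not affect it. We have $H=\Z^E/(\cF\oplus\cC)$. The spin$^c$-structures are the classes, modulo $2(\cF\oplus\cC)$, of vectors $\xi$ with odd coordinates, and the class of $\xi$ corresponds to $\frac12[\xi]\in H$. Every class contains an orientation \cite[Section 3]{G}. Finally,
\begin{equation}\label{dformula}
d\big(Y,\tfrac12[\xi]\big)=\frac{\rk\cF-|\xi_\cF|^2}4+T(\xi),\qquad T(\xi)=\max_{f\in\cF}\big(\xi\cdot f-|f|^2\big).
\end{equation}
Define $T^*$ like $T$, using $\cC$. Both take values in $2\Z_{\ge0}$, and both vanish on orientations. The shortest vectors in the class of $\xi$ are the orientations, so
\begin{equation}\label{TT}
T(\xi)+T^*(\xi)=\tfrac14\big(|\xi|^2-|E|\big).
\end{equation}
By \eqref{dformula}, $\ell k([x],[y])\equiv x_\cF\cdot y_\cF$. If $\xi$ is an orientation and $s=\frac12[\xi]$, then
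\begin{equation}\label{laplace}
d(s+[x])+d(s-[x])-2d(s)=-2|x_\cF|^2+T(\xi+2x)+T(\xi-2x).
\end{equation}
Planar duality interchanges $\cF$ and $\cC$ and changes the signs of $d$ and $\ell k$. It does not affect admissibility, so we may argue by duality.

\subsection{Proof of Theorem \ref{exact}}\label{proofexact}
The rotation $g$ acts freely on the edges of $\Gamma$, which we orient invariantly. Each pole is a vertex or lies in a face. The graph $\ov\Gamma=\Gamma/\langle g\rangle$ is the Tait graph of an alternating diagram of $\ov K$.

Let $\iota:\Z^{\ov E}\to\Z^E$ send each edge to the sum of its lifts. This map multiplies inner products by $q$. It carries $\Z^{\ov E}$, $\ov\cF$ and $\ov\cC$ isomorphically onto the invariant vectors of $\Z^E$, $\cF$ and $\cC$. If an invariant vector lies in $\cF\oplus\cC$, both of its components are invariant. So $\iota$ induces an injection $\ov H\to H$, whose image is $NH$ for $N=1+g+\dots+g^{q-1}$.

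The lift of an orientation is an orientation, so \eqref{dformula} gives
$$d(Y,\iota x)-q\,d(\ov Y,x)=\tfrac14\big(\rk\cF-q\rk\ov\cF\big).$$
The rank of $\cF$ is one less than the number of faces. If $k\in\{0,1,2\}$ faces contain a pole, the right side is therefore $(1-k)(q-1)/4$. \hfill$\Box$

\medskip
We note that the automorphism $\varphi$ of $H$ induced by $g$ gives an admissible pair $(\varphi,q)$. Condition (A1) is clear from \eqref{dformula}. Condition (A3) follows from the identity just proved, because $\ell k(\iota\ov a,y)=\ell k(\ov a,\ov y)$, where $\ov y$ is the projection of $y$.

For (A2), note that $\Z^E$ is a free $\Z[\Z_q]$-module, so
$$\Fix(\varphi)/NH\cong H^1(\Z_q;\cF)\oplus H^1(\Z_q;\cC).$$
If $V$ is the vertex set, then $\cC\cong\Z^V/\Z$. Hence $H^1(\Z_q;\cC)$ is the kernel of $H^2(\Z_q;\Z)\to H^2(\Z_q;\Z^V)$. It has order at most $q$, and it vanishes if some vertex is fixed. The same holds for $\cF$, with faces in place of vertices. Since some vertex or face is fixed, (A2) follows.

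\subsection{Symmetries of the correction terms}
From now on $K$ is prime and not a torus knot, and the diagram is reduced. Then $\Gamma$ is $2$-connected, without loops or bridges. It is neither a cycle nor a \emph{dipole}, that is, a graph with two vertices. In particular $[e]\ne0$ for every edge $e$. A \emph{part} of a vector is obtained by setting some of its coordinates to zero.

\begin{lem}\label{parts}
A nonzero proper part of a bond, or of a cycle, has nonzero class in $H$.
\end{lem}
\begin{proof}
Let $x=f+c$ be a part of a bond $b$, with $f\in\cF$ and $c\in\cC$. Then $|f|^2=x\cdot f\le\sum|f_e|\le|f|^2$. Equality forces $f$ to be a part of $x$, hence of $b$. So $|f|^2=f\cdot b=0$, and $x$ is a cut. By the minimality of $b$, $x$ is $0$ or $b$. The case of a cycle is dual.
\end{proof}

Distinct edges $e,e'$ satisfy $[e]=\pm[e']$ exactly when $e\mp e'$ lies in $\cF$ or in $\cC$, that is, when they are parallel or in series. We call the resulting equivalence classes \emph{twist classes}. Each is a parallel class or a series class. We orient its edges so that they represent the same element of $H$.

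A \emph{symmetry} is a signed permutation of $E$ that preserves $\cF$, and hence $\cC$. It induces an automorphism of $H$ that preserves $d$. A permutation within twist classes is a product of reflections in vectors of $\cF$ or $\cC$ of norm $2$, so it is a symmetry acting trivially on $H$. Conversely, since $[e]\ne-[e]$, every symmetry acting trivially on $H$ is such a permutation. Since $\Gamma$ is $2$-connected, a symmetry is determined up to an overall sign by its permutation of $E$. A symmetry of odd order is therefore determined by that permutation.

The next lemma is an equivariant form of Greene's proof of Theorem \ref{greene}.

\begin{lem}\label{lift}
Every automorphism $\varphi$ of $H$ that preserves $d$ is induced by a symmetry $\tilde\varphi$, and $\varphi\mapsto\tilde\varphi$ can be chosen to be a homomorphism.
\end{lem}
\begin{proof}
We have $\cF^*/\cF\cong H\cong\cC^*/\cC$, and $\Z^E$ consists of those $x+y\in\cF^*\oplus\cC^*$ with $[x]=[y]$. Let $Z_\varphi$ consist of those with $\varphi[x]=[y]$.

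A characteristic covector is \emph{short} if it has least norm in its class modulo twice the lattice. Since $\varphi$ preserves $d$, \cite[Proposition 2.7]{G} shows that $Z_\varphi$ has an orthonormal basis, and that every short covector of $\cF$ or $\cC$ is the restriction of one of $Z_\varphi$. The same is true of $\Z^E$.

By \cite[Proposition 2.8]{G}, if two embeddings of a lattice in Euclidean lattices have this restriction property, then the second factors through the first. The hypothesis is that, in the first embedding, the lattice has a basis of vectors with coordinates $0,1$ whose supports cover all coordinates. For $\cF\subset\Z^E$, after reorienting edges, the fundamental cycles of a depth-first spanning tree form such a basis. Dually, $\cC$ has one.

So there is an isometry $\Z^E\to Z_\varphi$ that is the identity on $\cF$. It restricts to an isometry of $\cC$ that induces $\varphi$ on $\cC^*/\cC$. Exchanging the roles of $\cF$ and $\cC$ gives an isometry of $\cF$ that induces $\varphi$ on $\cF^*/\cF$. The direct sum of these two isometries preserves $\Z^E$, and it is a symmetry inducing $\varphi$.

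Finally, number the edges in each twist class, and let $\tilde\varphi$ be the unique lift that respects the numbering.
\end{proof}

The congruence (A3) enters through the following two consequences. First, $\Delta_{a,b}d(s)=\Delta_{a+s,b}d(0)-\Delta_{s,b}d(0)$. So for admissible $(\psi,m)$,
\begin{equation}\label{A3}
\Delta_{a,Ny}d(s)\equiv-2m\,\ell k(a,y)\pmod{2m}\qquad\text{for all }s,a\in NH,\ y\in H.
\end{equation}

\begin{lem}\label{short}
Let $(\psi,m)$ be admissible. If $x\in\Z^E$ satisfies $[x]\in NH$ and $|x|^2<m$, then $[x]=0$.
\end{lem}
\begin{proof}
Put $a=[x]$. For an orientation $\xi$, equation \eqref{TT} gives
$$0\le T(\xi+2x)+T(\xi-2x)\le2|x|^2.$$
By \eqref{laplace}, the values of $\Delta_{a,a}d$ lie in an interval of length less than $2m$. On $NH$ they are congruent modulo $2m$ by \eqref{A3}, so they are all equal there. Their sum over $NH$ is zero, so they vanish.

Thus on $NH$ the function $s\mapsto d(s+a)-d(s)$ is constant on each coset of $\langle a\rangle$. It sums to zero over each coset, so it vanishes too. Now (A3) gives $\ell k(a,y)=0$ for every $y\in H$, and hence $a=0$.
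\end{proof}

\subsection{Admissible automorphisms of odd prime order}
We recall the decomposition of Tutte and of Cunningham and Edmonds; see \cite{CE} and \cite[Section 8.3]{Ox}. The graph $\Gamma$ is a $2$-sum of graphs, called \emph{nodes}, arranged along a tree. Each node has at least three edges, and it is a cycle, a dipole, or simple and $3$-connected. No two cycles are adjacent, and no two dipoles are. An edge of a node is \emph{real} if it belongs to $\Gamma$, and \emph{virtual} if it is used in a $2$-sum. The decomposition is unique and depends only on the cycle matroid, so symmetries act on it.

A twist class with more than one edge is the set of real edges of a dipole node or a cycle node. Hence two lifts of the same automorphism of $H$ act in the same way on the nodes, on the virtual edges, and on all edges of $3$-connected nodes.

Each edge of a node $\nu$ stands for a connected subgraph of $\Gamma$ with two terminals, called its \emph{branch}. We may insert the branches into $\nu$ in either direction, and in any order if $\nu$ is a cycle. The resulting planar graphs are $2$-isomorphic to $\Gamma$, and they have the same lattices $\cF$ and $\cC$ when suitably oriented. We are free to replace $\Gamma$ by any of them.

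\begin{prop}\label{center}
Let $p$ be an odd prime, and let $(\psi,p)$ be admissible with $\psi\ne1$. Then $\psi$ has a lift of order $p$ that fixes a node and moves every edge of that node. In particular, $\psi$ fixes exactly one node.
\end{prop}
\begin{proof}
Among the lifts of order $p$, which exist by Lemma \ref{lift}, choose $h$ with the fewest fixed edges. Let $E_0\subset E$ be the set of these edges. We also write $N=1+h+\dots+h^{p-1}$ on $\Z^E$.

As $p$ is odd, the nodes fixed by $h$ form a nonempty subtree. Suppose that $h$ acts nontrivially on a fixed $3$-connected node. By Whitney's theorems, the action comes from a graph automorphism that extends to a periodic homeomorphism of the sphere. Having odd order, this is a rotation and moves every edge, so we are done.

We may therefore assume that $h$ moves edges only in those fixed nodes that are dipoles or cycles. Call the union of the $p$ branches in a nontrivial orbit at such a node a \emph{bundle}. After a $2$-isomorphism, each bundle consists of $p$ copies of one branch, joined in parallel or in series, and $h$ permutes the copies cyclically.

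Replace each bundle by a single edge. This gives a graph $\Gamma_0$ with edge set $E_0\sqcup\cP\sqcup\cS$, where $\cP$ records the parallel bundles and $\cS$ the series bundles. If $\Gamma_0$ has only one edge, we are done. Otherwise $\Gamma_0$ is $2$-connected, and $\cP\cup\cS\ne\emptyset$ because $\psi\neq 1$.

In the branch of each bundle choose a spanning tree, and an edge on the tree path between the terminals. This gives a path joining the terminals and a bond separating them, which share exactly one edge. We use the same choices in all $p$ copies. A cut of $\Gamma_0$ then lifts to a cut of $\Gamma$ that crosses all $p$ copies in a parallel bundle, and one copy in a series bundle. A cycle lifts to a cycle that runs through one copy in a parallel bundle, and all $p$ copies in a series bundle. Bonds lift to bonds. The lift of a cut that avoids $\cS$ is $h$-invariant.

Let $I\subset H$ be the group of classes of $h$-invariant vectors, so that $NH\subset I\subset\Fix(\psi)$.

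\medskip\noindent\emph{Step 1: if $\Gamma_0-\cP$ has $j+1$ components, then $[\Fix(\psi):I]\ge p^j$. Dually, the same holds if the subgraph $\cS$ has first Betti number $j$.}

Choose edges $X_1,\dots,X_j\in\cP$ that join the components in a tree. For each $i$ there is a cut of $\Gamma_0$, contained in $\cP$, that meets these edges only in $X_i$. Let $c_i$ be its lift. Let $\alpha_k$ be the chosen path in one copy in the bundle $X_k$. Then $c_i\cdot\alpha_k$ is $\pm1$ for $i=k$ and zero otherwise. Also $(h-1)\alpha_k\in\cF$, so $[\alpha_k]\in\Fix(\psi)$.

Suppose that $x=\sum n_k\alpha_k$ has class in $I$. Write $x=z+f+c$ with $z$ invariant, $f\in\cF$ and $c\in\cC$. The projection $x_\cC$ is invariant, hence so is $c=x_\cC-z_\cC$. The vector $c_i$ is invariant and supported on free orbits. Therefore
$$\pm n_i=c_i\cdot x=c_i\cdot(z+c)\equiv0\pmod p,$$
which proves the claim.

\medskip\noindent\emph{Step 2: $E_0=\emptyset$.}

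Suppose that $e\in E_0$. Then $[e]\in I$, while $[e]\notin NH$ by Lemma \ref{short}. The group $\Fix(\psi)/NH$ is annihilated by $p$. So (A2) gives $I=\Fix(\psi)$ and $\Fix(\psi)/NH\cong\Z_p$.

By Step 1, $\Gamma_0-\cP$ is connected and $\cS$ is a forest. So $\Gamma_0$ has a spanning tree that contains $\cS$ and avoids $\cP$. Since $\Gamma_0$ is $2$-connected, there are a tree edge $a$ and a non-tree edge $b$ such that $a$ lies on the fundamental cycle of $b$, and exactly one of the two lies in $E_0$. By duality we may assume that $a\in E_0$ and $b\in\cP$.

The fundamental bond of $a$ contains $b$ and avoids $\cS$. It therefore lifts to an invariant bond $x+Ny$ of $\Gamma$, where $x$ is supported on $E_0$, and $x$ and $Ny$ are both nonzero. In particular $[x]=-N[y]\in NH$.

Let $x'$ be a minimal nonzero part of $x$ whose class lies in $NH$. By Lemma \ref{parts}, $[x']\ne0$. So by Lemma \ref{short}, $x'$ is a sum of at least $p$ signed edges. Their images form a minimal zero-sum sequence in $\Fix(\psi)/NH\cong\Z_p$. Such a sequence has at most $p$ terms, and it has $p$ terms only if they are all equal.

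Hence the difference of any two of these signed edges has class in $NH$. It has norm $2<p$, so it vanishes in $H$ by Lemma \ref{short}. Thus $p$ edges of $E_0$ lie in one twist class. Composing $h$ with a cyclic permutation of them gives a lift of order $p$ with fewer fixed edges, a contradiction.

\medskip\noindent\emph{Step 3: $\cP$ or $\cS$ is empty.}

Suppose that $X\in\cP$ and $X'\in\cS$. Since $\Gamma_0$ is $2$-connected, it has a cycle through $X$ and $X'$, and a bond that meets this cycle in exactly these two edges. Lift them to a cycle $f$ and a bond $c$ of $\Gamma$. These share exactly two edges: $y$ in the bundle $X$, and $z$ in the bundle $X'$. Choose signs so that $f\cdot y=c\cdot y=1$. Since $f\cdot c=0$, the vectors $f$ and $c$ have opposite signs on $z$. The bond $c$ contains the whole orbit of $y$, while $f$ meets that orbit only once.

There is an $h$-invariant orientation $\xi$ that agrees with $f$ on the support of $f$, and with $c$ on the support of $c$ except at $z$. Indeed, $f$ and $c$ each have a constant sign where they meet an orbit, and the only orbits met by both are those of $y$ and $z$. Then
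$$(\xi+2Ny)\cdot f-|f|^2=2,\qquad(\xi+2Ny)\cdot c-|c|^2=2p-2.$$
By \eqref{TT}, $T(\xi+2Ny)+T^*(\xi+2Ny)=2p$. Hence $T(\xi+2Ny)=2$. The vector $\xi-2Ny$ is an orientation, so $T(\xi-2Ny)=0$.

By Step 2, $h$ acts freely on $E$. So $\xi\in N\Z^E$, and $s=\frac12[\xi]$ lies in $NH$. With $a=N[y]$, equation \eqref{laplace} reads
$$d(s+a)+d(s-a)-2d(s)=-2|(Ny)_\cF|^2+2.$$
By \eqref{A3}, the left side is congruent modulo $2p$ to $-2p\,(Ny)_\cF\cdot y_\cF=-2|(Ny)_\cF|^2$. This is a contradiction.

\medskip\noindent\emph{Step 4: conclusion.}

By duality we may assume that every edge of $\Gamma_0$ lies in $\cP$. Step 1 and (A2) show that $\Gamma_0$ has only two vertices. So all branches in all bundles have the same two terminals. By the uniqueness of the decomposition, they are the branches of a single dipole node. The lift $h$ fixes this node and moves each of its edges.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
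\subsubsection{(a) implies (b)}
A mutant of $K$ has the same two-fold branched cover and is alternating \cite{Me}. By Theorem \ref{greene} and \cite{Me}, it is also prime and not a torus knot. So we may assume that $K$ itself has period $q$.

By Theorem \ref{visible}, we may take $\Gamma$ to be invariant under a rotation $g$ of order $q$. Let $\varphi$ be the induced automorphism of $H$. Applying Section \ref{proofexact} to the powers of $g$ shows that each pair $(\varphi^{q/m},m)$ is admissible.

It remains to show that $\varphi$ has order $q$. Suppose that a power $h\ne1$ of $g$ acts trivially on $H$. Then every edge $e$ is parallel to, or in series with, the different edge $he$. Recall that $h$ has odd order. In the first case it fixes both endpoints of $e$, which are therefore the poles. In the second case it fixes both faces adjacent to $e$, which therefore contain the poles. So the same case occurs for all edges, and $\Gamma$ is a dipole or a cycle. This is a contradiction.

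\subsubsection{(b) implies (a)}
Let $g=\tilde\varphi$ be the lift of order $q$ from Lemma \ref{lift}. For each prime $p\mid q$, Proposition \ref{center} shows that $g^{q/p}$ fixes exactly one node. That node is fixed by $g$, since $g$ commutes with $g^{q/p}$. So it is the same node $\nu$ for all $p$. By the proposition again, $\langle g\rangle$ acts freely on the virtual edges of $\nu$, and on all edges of $\nu$ if $\nu$ is $3$-connected.

We claim that $\nu$ can be drawn on the sphere with a rotation of order $q$ that acts freely on its edges, and that carries each edge to one with an isomorphic branch. If $\nu$ is $3$-connected, this follows from Whitney's theorems, as before, because $q$ is odd.

Otherwise we may assume by duality that $\nu$ is a dipole. Its virtual edges fall into free orbits, so it suffices to show that $q$ divides the number $k$ of its real edges. Suppose that $k>0$. The real edges $e_1,\dots,e_k$ form a twist class. The lift $g$ respects their numbering and has odd order, so it fixes each of them.

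Put $N=1+g+\dots+g^{q-1}$. The node $\nu$ has a virtual edge, since $\Gamma$ is not a dipole. Choosing a bond between the terminals in one branch from each orbit, we obtain a bond of $\Gamma$ of the form
$$e_1+\dots+e_k+Ny,\qquad Ny\ne0.$$
Hence $k[e_1]\in NH$. Also $q[e_1]=N[e_1]\in NH$. So for $j=\gcd(k,q)$, the vector $e_1+\dots+e_j$ has class in $NH$. This class is nonzero by Lemma \ref{parts}. Lemma \ref{short}, applied to $(\varphi,q)$, gives $j\ge q$. Thus $q\mid k$, and the claim is proved.

Now draw the branch of one edge from each orbit in a small disk along that edge, and transport these drawings by the rotation. The result is a plane graph $\Gamma'$ that is $2$-isomorphic to $\Gamma$. It is invariant under a rotation of order $q$ whose poles are vertices or lie in faces. The reduced alternating diagram with Tait graph $\Gamma'$ is then invariant under a rotation whose axis misses the knot. So it represents a knot of period $q$, and by Theorem \ref{greene} this knot is $K$ or a mutant of $K$. The rotation acts freely on the crossings, so $q$ divides the crossing number. \hfill$\Box$

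\subsection{Example \ref{pretzel} revisited}\label{revisit}
One Tait graph of $P(5,5,5,1,1)$ has two vertices joined by three paths of length $5$ and by two single edges. It has $325$ spanning trees. Let $e$ be one of the single edges, and put $a=[e]$. The effective resistance between the two vertices is $|e_\cC|^2=\frac5{13}$. So $|e_\cF|^2=\frac8{13}$, and $a$ has order $13$.

Permuting the three paths cyclically gives an automorphism $\psi\ne1$ of order $3$ that preserves $d$ and fixes $a$. It acts nontrivially on the $5$-primary part of $H$, which has order $25$. That part must therefore be $\Z_5\oplus\Z_5$, with no nonzero fixed points. Hence $\Fix(\psi)=NH=\langle a\rangle$, and (A1) and (A2) hold.

By \eqref{TT} and \eqref{laplace}, every value of $\Delta_{a,a}d$ is $-\frac{16}{13}$ or $-\frac{16}{13}+2=\frac{10}{13}$, up to the overall sign fixed by the orientation of $Y$. The values on $\langle a\rangle$ add up to zero, so the first occurs five times and the second eight times. This contradicts \eqref{A3} with $m=3$.

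\end{document}
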